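\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Dynamical and spectral directional weak mixing]{A short proof that dynamical and spectral directional weak mixing coincide, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robinson and \c{S}ahin, and independently Liu, Liu and Yu, proved that the dynamical and spectral definitions of directional weak mixing agree for $\Z^2$-actions. We give a short proof from the spectral theorem and elementary measure theory. It works unchanged for $\Z^d$-actions and directions of any dimension, and so proves a conjecture of Robinson and \c{S}ahin. The idea is to place the spectral measure on the unit cube. The characters then make sense at all real times, and compactness along a lattice strip is the same as compactness along the subspace itself.
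\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Definitions}
Let $T$ be a measure preserving $\Z^d$-action on a Lebesgue probability space $(X,\mu)$. Write $U^nf=f\circ T^n$, and let $L^2_0$ be the space of functions in $L^2(\mu)$ with integral zero. Fix a subspace $L\subset\R^d$ of dimension $k$, where $1\le k<d$, and a number $r>0$. The \emph{strip} around $L$ is
\[
S=\{n\in\Z^d:\dist(n,L)<r\}.
\]

A function $f\in L^2(\mu)$ is \emph{almost periodic} (along $L$) if $\{U^nf:n\in S\}$ is precompact, that is, totally bounded, in $L^2(\mu)$. A measurable set $A$ is almost periodic if $1_A$ is. The action is \emph{dynamically weakly mixing along $L$} if every almost periodic set has measure $0$ or $1$ \cite{Liu,LX}.

Let $q:\R^d\to\T^d=\R^d/\Z^d$ be the quotient map. The sets $q(a+L^\perp)$, $a\in\R^d$, partition $\T^d$ into Borel sets, which we call \emph{leaves}. A \emph{wall} of a finite positive measure $\sigma$ on $\T^d$ is a leaf of positive measure. There are at most countably many walls, and $\sigma$ is a \emph{wall measure} if it is concentrated on their union.

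The spectral measure $\sigma_f$ of $f$ is defined by
\[
\langle U^nf,f\rangle=\int_{\T^d}e^{-2\pi i n\cdot x}\,d\sigma_f(x),\qquad n\in\Z^d.
\]
The action is \emph{spectrally weakly mixing along $L$} if its maximal spectral type $\sigma^T$ on $L^2_0$ has no walls \cite{RRS,RS}. Equivalently, no $\sigma_f$ with $f\in L^2_0$ has a wall.

For $d=2$ these are the definitions of \cite{RS}. The strip $|n_2-\beta n_1|<w$ used there is $S$ with $r=w/\sqrt{1+\beta^2}$. Segments perpendicular to $L$ are used there in place of leaves. This makes no difference, since each such segment lies in a leaf and each leaf is a countable union of such segments.

\begin{thm}\label{main}
For all $d$, $L$, $r$ and $T$ as above:
\begin{enumerate}
\item[(a)] a function $f\in L^2(\mu)$ is almost periodic along $L$ if and only if $\sigma_f$ is a wall measure;
\item[(b)] $T$ is dynamically weakly mixing along $L$ if and only if it is spectrally weakly mixing along $L$.
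\end{enumerate}
\end{thm}

\subsection*{Previous results}
Robinson, Rosenblatt and \c{S}ahin \cite{RRS} asked whether the two notions agree. Two proofs have appeared, both for $d=2$.

Robinson and \c{S}ahin \cite[Theorem 3.8 and Proposition 3.9]{RS} prove Theorem~\ref{main} for ergodic $\Z^2$-actions. They treat rational and irrational slopes separately. For irrational slopes they evaluate the mean of $|\widehat\sigma|^2$ over the strip, using unique ergodicity of the circle rotation, a uniform Wiener--Wintner theorem, and a decomposition of the autocorrelation of $\sigma$. To pass from these means to almost periodicity they invoke Liu's directional Koopman--von Neumann theorem \cite{Liu}. Liu's work in turn uses a description, going back to Liu and Xu \cite{LX}, of the Kronecker algebra of a skew product. Robinson and \c{S}ahin remark that their proof does not seem to generalize easily to $d>2$, and they conjecture that (b) holds in general \cite[Section 7]{RS}.

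Liu, Liu and Yu \cite[Section 5]{LLY} prove the equivalence for $\Z^2$-actions independently, as part of a theory of ergodic averages along strips. They work with the $\R^2$-suspension flow of $T$ and with the original form of the spectral definition, which concerns eigenfunctions of that flow. The translation of that form into walls is \cite[Proposition 4.5]{RRS}.

\subsection*{What is new}
The proof in Section~\ref{s:proof} uses no suspension or skew product, no ergodic or equidistribution theorem, and no average over the strip. It does not distinguish rational from irrational directions, and it quotes no result of directional dynamics. Theorem~\ref{main} contains the main theorem of \cite{RS}, does not assume ergodicity, and proves the conjecture for $d>2$.

Beyond elementary analysis we use only the following standard form of the spectral theorem. To each Borel set $E\subset\T^d$ there corresponds an orthogonal projection $P_E$ of $L^2_0$ such that $\sigma_{P_Ef}=1_E\,\sigma_f$ for all $f\in L^2_0$.

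The individual tools are classical. Placing $\sigma$ on the cube is the usual way to embed unitary operators in a continuous unitary group, by choosing a bounded logarithm (see \cite{Eis} for such embeddings). The covering argument in Lemma~\ref{strip} is the usual proof that Bohr sets are relatively dense. Lemma~\ref{line} is a form of the fact that a finite measure is atomic exactly when its Fourier transform is almost periodic (see \cite[Section 2]{Gou}); we prove it by Wiener's computation. For $\R^d$-actions, walls are identified with the atoms of a projected spectral measure in \cite{RRS}. The new step is to use the cube to replace $S$ by $L$ before taking any average.

Section~\ref{s:avg} is not needed for Theorem~\ref{main}. It recovers the remaining part of \cite[Proposition 3.9]{RS}, which concerns strip averages, again in every dimension.

\section{Proof of Theorem~\ref{main}}\label{s:proof}

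Let $\sigma$ be a finite positive Borel measure on $\T^d$. Identify $\T^d$ with the cube $Q=[0,1)^d\subset\R^d$. For every \emph{real} vector $t\in\R^d$ put
\[
e_t(x)=e^{-2\pi i t\cdot x}\quad(x\in Q),\qquad \widehat\sigma(t)=\int_Q e_t\,d\sigma .
\]
We have $e_{s+t}=e_se_t$ and $|e_t|=1$, and $Q$ is bounded. Hence, in the norm of $L^2(\sigma)$,
\begin{equation}\label{basic}
\|e_s-e_t\|\le C|s-t|,\qquad
\|e_{s+t}-e_{s'+t'}\|\le\|e_s-e_{s'}\|+\|e_t-e_{t'}\|,
\end{equation}
where $C=2\pi\sqrt{d\cdot\sigma(Q)}$.

Call a set $A\subset\R^d$ \emph{small} (for $\sigma$) if $\{e_t:t\in A\}$ is totally bounded in $L^2(\sigma)$. By \eqref{basic}, bounded sets are small, and the sum of two small sets is small. Let $B_\rho$ denote the open ball of radius $\rho$ about $0$ in $\R^d$.

\begin{lem}\label{strip}
$S$ is small if and only if $L$ is small.
\end{lem}

\begin{proof}
It suffices to show that each of the two sets lies in the sum of the other and a bounded set. By definition $S\subset L+B_r$.

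Conversely, $q(L)$ is totally bounded because $\T^d$ is compact. So there is a finite set $F\subset L$ such that every $t\in L$ satisfies $|t-s-n|<r$ for some $s\in F$ and $n\in\Z^d$. Since $t-s\in L$, this $n$ lies in $S$. Thus $L\subset S+F+B_r$.
\end{proof}

\begin{lem}\label{line}
$L$ is small if and only if $\sigma$ is a wall measure.
\end{lem}

\begin{proof}
Call the sets $Q\cap(a+L^\perp)$ \emph{slices}. The leaf $q(a+L^\perp)$ is the union of the countably many slices $Q\cap(a+n+L^\perp)$, $n\in\Z^d$. For $t\in L$, the function $e_t$ is constant on each slice.

Suppose $\sigma$ is a wall measure, and let $\varepsilon>0$. Some finite union $E$ of slices has $\sigma(Q\setminus E)<\varepsilon^2$. The functions $1_Ee_t$, $t\in L$, form a bounded subset of a finite-dimensional space, and $\|e_t-1_Ee_t\|<\varepsilon$. As $\varepsilon$ is arbitrary, $L$ is small.

For the converse, fix an orthonormal basis $u_1,\dots,u_k$ of $L$, and put $D_R=\{\sum_j t_ju_j:|t_j|\le R\}$. If a finite positive measure $\nu$ has no walls, then for every $s\in\R^d$,
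\begin{equation}\label{wiener}
\frac1{(2R)^k}\int_{D_R}|\widehat\nu(t+s)|^2\,dt
=\iint e_s(x)\overline{e_s(y)}\prod_{j=1}^k\sinc\bigl(2\pi R\,u_j\cdot(x-y)\bigr)\,d\nu(x)\,d\nu(y)
\longrightarrow0
\end{equation}
as $R\to\infty$, where $\sinc z=(\sin z)/z$. The equality is Fubini's theorem. The limit follows by bounded convergence: the product tends to $0$ unless $x$ lies in the slice through $y$, and every slice is $\nu$-null.

Now suppose that $L$ is small but $\sigma$ is not a wall measure. Restrict $\sigma$ to the complement of its walls and normalize. This gives a probability measure $\nu$ with no walls, for which $L$ is still small. Choose $s_1,\dots,s_N\in L$ such that every $e_t$, $t\in L$, is within distance $1$ of some $e_{s_j}$ in $L^2(\nu)$. Since $\|e_t-e_s\|_{L^2(\nu)}^2=2-2\operatorname{Re}\widehat\nu(t-s)$, we get
\[
\sum_{j=1}^N|\widehat\nu(t-s_j)|^2\ge\frac14\qquad\text{for all }t\in L.
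\]
Averaging over $t\in D_R$ and letting $R\to\infty$ contradicts \eqref{wiener}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) By the definition of $\sigma_f$,
\[
\|U^mf-U^nf\|_{L^2(\mu)}=\|e_m-e_n\|_{L^2(\sigma_f)}\qquad(m,n\in\Z^d).
\]
So $f$ is almost periodic exactly when $S$ is small for $\sigma_f$. Apply Lemmas~\ref{strip} and~\ref{line}.

(b) Suppose $A$ is an almost periodic set with $0<\mu(A)<1$. Then $f=1_A-\mu(A)$ is a nonzero almost periodic function in $L^2_0$. By (a), $\sigma_f$ has a wall.

Conversely, suppose $f\in L^2_0$ and $\sigma_f$ has a wall $E$. Then $g=P_Ef$ is a nonzero element of $L^2_0$, and it is almost periodic by (a). Since $g$ is not constant, there is an open disc $O\subset\C$ such that $A=g^{-1}(O)$ has $0<\mu(A)<1$. Put
\[
g_j=\min\{1,\ j\dist(g,\C\setminus O)\},\qquad j=1,2,\dots
\]
Then $|U^mg_j-U^ng_j|\le j\,|U^mg-U^ng|$ pointwise, so each $g_j$ is almost periodic. By bounded convergence,
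\[
\sup_n\|U^ng_j-U^n1_A\|=\|g_j-1_A\|\longrightarrow0.
\]
Hence $\{U^n1_A:n\in S\}$ is totally bounded too, and $A$ is almost periodic.
\end{proof}

\section{Complement: strip averages}\label{s:avg}

Let $\Omega\subset\R^d$ be a bounded set whose interior meets $L$. For large $R$ put
\[
S_R=S\cap R\Omega,\qquad W_R(\sigma)=\frac1{\#S_R}\sum_{n\in S_R}|\widehat\sigma(n)|^2 .
\]
The one-sided strips $\{n\in\Z^2:1\le n_1\le\ell,\ |n_2-\beta n_1|<w\}$ of \cite{RS} are the case $R=\ell$ and $\Omega=(0,1]\times[-|\beta|-w,\,|\beta|+w]$.

\begin{prop}\label{avg}
If $\sigma$ has no walls, then $W_R(\sigma)\to0$ as $R\to\infty$. If $\sigma$ has a wall, then $\liminf_{R\to\infty}W_R(\sigma)>0$.
\end{prop}

\begin{proof}
\emph{Counting.} Choose $a\in L$ and $\eta>0$ with $a+B_{2\eta}\subset\Omega$. Suppose that $G\subset\Z^d$ and $L\subset G+B_M$. For $R>M/\eta$, the balls of radius $M$ centred at points of $G\cap R\Omega$ cover $L\cap(Ra+B_{R\eta})$. Comparing $k$-dimensional volumes gives
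\begin{equation}\label{count}
\#(G\cap R\Omega)\ge(\eta/M)^kR^k .
\end{equation}
By the proof of Lemma~\ref{strip}, this applies to $G=S$.

In the other direction, let $b=1+\sup_{x\in\Omega}|x|$ and $R\ge1$. The balls $n+B_{1/2}$, $n\in S_R$, are disjoint and lie in the tube
\[
Y_R=D_{bR}+(L^\perp\cap B_{r+1}),
\]
whose volume is $O(R^k)$. So for large $R$, the number $\#S_R$ lies between two positive constant multiples of $R^k$.

\emph{No walls.} By \eqref{basic}, the bounded function $h=|\widehat\sigma|^2$ is Lipschitz on $\R^d$, say with constant $K$. Let $0<\delta<1/2$. Comparing $h(n)$ with the mean of $h$ over $n+B_\delta$ gives
\[
W_R(\sigma)\le K\delta+\frac{1}{\vol(B_\delta)\,\#S_R}\int_{Y_R}h .
\]
Integrate \eqref{wiener} over $s\in L^\perp\cap B_{r+1}$. By bounded convergence, $\int_{Y_R}h=o(R^k)$. Thus $\limsup W_R(\sigma)\le K\delta$, and $\delta$ is arbitrary.

\emph{A wall.} Write $\sigma=\omega+\nu$, where $\omega\ne0$ is a wall measure and $\nu$ has no walls. By the triangle inequality,
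\[
W_R(\sigma)^{1/2}\ge W_R(\omega)^{1/2}-W_R(\nu)^{1/2},
\]
and $W_R(\nu)\to0$. So we may assume that $\sigma$ is a wall measure of total mass $1$.

By Lemma~\ref{line}, the set $\{(q(t),e_t):t\in L\}$ is totally bounded in $\T^d\times L^2(\sigma)$. Fix $0<\varepsilon<r$ with $(C+1)\varepsilon\le1/2$. There is a finite set $F\subset L$ such that for every $t\in L$ there are $s\in F$ and $n\in\Z^d$ with
\[
|t-s-n|<\varepsilon\quad\text{and}\quad\|e_t-e_s\|<\varepsilon.
\]
Then $n\in S$, and
\[
|\widehat\sigma(n)-1|\le\|e_n-1\|\le\|e_n-e_{t-s}\|+\|e_t-e_s\|\le(C+1)\varepsilon\le\tfrac12 .
\]
So $G=\{n\in S:|\widehat\sigma(n)|\ge1/2\}$ satisfies $L\subset G+F+B_\varepsilon$. By \eqref{count} and the bound $\#S_R=O(R^k)$, we get $\liminf W_R(\sigma)>0$.
\end{proof}

For irrational lines in the plane and integer $w$, Robinson and \c{S}ahin also show that $W_R(\sigma)$ converges and compute its limit \cite[Section 4]{RS}. We neither use nor reprove that formula.

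As in \cite{RS}, let $\cH_{\rm ap}$ be the set of almost periodic $f\in L^2_0$, and let $\cH_{\rm wm}$ be the set of $f\in L^2_0$ with $W_R(\sigma_f)\to0$. Let $E$ be the union of the walls of $\sigma^T$, and put
\[
\cH_{\rm d}=\{f\in L^2_0:\sigma_f\ll1_E\,\sigma^T\},\qquad
\cH_{\rm c}=\{f\in L^2_0:\sigma_f\ll1_{\T^d\setminus E}\,\sigma^T\}.
\]
The following extends \cite[Propositions 3.9 and 6.2]{RS}, and with them Liu's decomposition \cite{Liu}, to all $d$ and $L$.

\begin{cor}
We have $\cH_{\rm ap}=\cH_{\rm d}$, $\cH_{\rm wm}=\cH_{\rm c}$ and $L^2_0=\cH_{\rm ap}\oplus\cH_{\rm wm}$. In particular, these spaces do not depend on $r$ or $\Omega$. Moreover, every measurable set is almost periodic along $L$ if and only if $\sigma^T$ is a wall measure.
\end{cor}

\begin{proof}
Let $f\in L^2_0$. Since $\sigma_f\ll\sigma^T$, every wall of $\sigma_f$ is one of the countably many leaves that make up $E$. So $\sigma_f$ is a wall measure exactly when $f\in\cH_{\rm d}$, and it has no walls exactly when $f\in\cH_{\rm c}$. The two equalities now follow from Theorem~\ref{main}(a) and Proposition~\ref{avg}. The spaces $\cH_{\rm d}$ and $\cH_{\rm c}$ are the range and kernel of $P_E$, which gives the orthogonal decomposition.

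Finally, the functions $1_A-\mu(A)$ span a dense subspace of $L^2_0$. They all lie in the closed subspace $\cH_{\rm ap}=\cH_{\rm d}$ exactly when $\cH_{\rm d}=L^2_0$, that is, when $\sigma^T$ is concentrated on $E$.
\end{proof}

\end{document}
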